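\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,hmargin=2.4cm,vmargin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T_N^d}
\newcommand{\Q}{\mathbb Q}
\newcommand{\V}{\mathcal V}
\newcommand{\I}{\mathcal I}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[A short proof of the macroscopic coupling]{Random walk on the torus
and random interlacements: a short proof of the macroscopic coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  \v Cern\'y and Teixeira coupled the random walk on a discrete torus of
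  dimension $d\ge3$ with random interlacements in a macroscopic box. They
  deduced that the diameter of the vacant cluster of a given point has a
  phase transition at the critical level $u_\star(d)$. We give a short
  proof of both results, with a better error bound. The coupling is set up
  so that its soft local times are occupation times of the walk itself,
  and a single exponential martingale controls them in both models.
\end{abstract}

\maketitle

\section{Introduction}

Let $(Y_n)_{n\ge0}$ be the simple random walk on $\T=(\Z/N\Z)^d$, $d\ge3$,
with uniform starting point. This paper concerns its vacant set
\[
  \V_N^u=\T\setminus\{Y_0,\dots,Y_{\lfloor uN^d\rfloor}\},\qquad u\ge0 .
\]

The percolation of $\V^u_N$ was first investigated by Benjamini and Sznitman
\cite{BS08}. Its counterpart on $\Z^d$ is the vacant set $\V^u$ of random
interlacements \cite{Szn10}. Write $\eta(u)$ for the probability that the
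origin lies in an infinite component of $\V^u$. The critical level
$u_\star(d)=\inf\{u:\eta(u)=0\}$ is positive and finite \cite{Szn10,SS09}.
Windisch \cite{Win08} proved that $\V^u$ is the local limit of $\V^u_N$, and
couplings in mesoscopic boxes were built in \cite{TW11,Bel13}.

\v Cern\'y and Teixeira \cite{CT16} reached the macroscopic scale. Let
$\mathcal C_N(u)$ be the component of $0$ in $\V_N^u$ and set
\[
  \eta_N(u)=P[\diam\mathcal C_N(u)\ge N/4],
\]
where the diameter refers to the Euclidean distance on the torus. Their main
results are the following two theorems.

\begin{theorem}\label{t:phase}
  If $u>u_\star(d)$, then $\lim_N\eta_N(u)=0$. If $0\le u<u_\star(d)$, then
  $\lim_N\eta_N(u)=\eta(u)>0$.
\end{theorem}

\begin{theorem}\label{t:weak}
  Let $u>0$, $\varepsilon,\delta\in(0,1)$ and
  $\mathcal B_N=[0,(1-\delta)N]^d$. There are couplings $\Q_N$ of the walk
  with random interlacements such that
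  \[
    \lim_{N\to\infty}\Q_N\big[\V^{u(1+\varepsilon)}\cap\mathcal B_N\subset
    \V_N^u\cap\mathcal B_N\subset\V^{u(1-\varepsilon)}\cap\mathcal B_N\big]=1 .
  \]
\end{theorem}

(The statement in \cite{CT16} also allows $u=0$. This value has to be
excluded, since $\V^0=\Z^d$ whereas $Y_0\in\mathcal B_N$ with probability
tending to $(1-\delta)^d$.)

We prove both theorems through a quantitative statement,
Theorem~\ref{t:main}. It says that if a boundary layer of width $2r$ is left
out, the coupling fails with probability at most
$CN^{d-1}\exp\{-c\varepsilon^2ur^{d-2}\}$. This contains the quantitative
version \cite[Theorem~4.1]{CT16}, where $r$ is of order $N^\gamma$ with
$\gamma>1/(d-1)$. It also permits layers of polylogarithmic width.

The proof in \cite{CT16} applies the soft local times of Popov and Teixeira
\cite{PT15} to two Markov chains, formed by the endpoints of successive
excursions across an annulus. It requires their invariant measures, their
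mixing times, a variance estimate, a Chernoff bound for Markov chains, and
concentration of the numbers of excursions. The simplest earlier proof we
know is due to Pr\'evost, Rodriguez and Sousi
\cite[Theorem~5.1 and Corollary~5.2]{PRS23}; see also the notes \cite{Sou}.
It too works with the chain of excursion endpoints. It treats layers of width
proportional to $N$, and the exponent in its error bound is
$c\varepsilon\sqrt{uN^{d-2}}$. Li, Shi and Xu \cite{LSX24} raised the
question of removing this square root, and Theorem~\ref{t:main} does so for a
single box. The results of \cite{PRS23} also cover many boxes simultaneously,
which we do not consider.

Our proof has no auxiliary chain and never counts excursions. We run the walk
in continuous time and restart it at \emph{every} visit to the boundary $D$
of the fundamental cube. While it waits at $x\in D$, it launches excursions
entering the inner box at $y$ at a certain rate. By reversibility this rate
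is $q_y\nu_y(x)$, where $\nu_y$ is a probability measure on $D$ and the
number $q_y$ is the same on $\T$ and on $\Z^d$. The soft local time at $y$ is
then simply the $\nu_y$-average of the occupation times on $D$. Its mean is
exactly $u$ in both models, because every site has mean occupation time $u$.
It remains to show that this average is concentrated, and for that it is
enough to bound the potential of $\nu_y$.

Several ingredients are borrowed. Reading excursions off common Poisson
processes is the method of \cite{PT15}, with excursions as marks as in
\cite{CGPV13}. In continuous time it becomes the classical representation of
a Markov chain by time-changed Poisson processes \cite[Chapter~6]{EK86}. The
exponential martingale is standard, and the resulting bound for interlacements
is a variant of the Laplace transform formula of \cite{Szn12}. From
\cite{CT16} we take the use of time reversal, the device of discarding an
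initial stretch of time, and the passage from the coupling to
Theorem~\ref{t:phase}. The new point is the choice of restarting times
described above.

Section~\ref{s:notation} fixes notation and lists the facts we quote. In
Section~\ref{s:coupling} we state the quantitative theorem and construct the
coupling. Section~\ref{s:estimates} bounds $\nu_y$ and its potential, and
Section~\ref{s:occupation} gives the concentration estimate. The theorems are
proved in Section~\ref{s:proofs}.

\section{Notation and standard facts}\label{s:notation}

We identify $\T$ with $\{0,\dots,N-1\}^d$. Boxes are understood as subsets of
$\Z^d$, and $\partial F$ is the set of sites of $F$ having a neighbor outside
$F$. The constants $c,C\in(0,\infty)$ depend only on $d$ and may change from
line to line.

Most arguments apply to $\T$ and $\Z^d$ at once. On either graph, $P_x$ is the
law of the continuous-time simple random walk $(X_t)_{t\ge0}$ with jump rate
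one started at $x$. Its generator is $L$ and its transition probabilities are
$p_t(x,z)$. We write $H_F$ for the entrance time of $F$, and $\tilde H_F$ for
the first time in $F$ from the first jump on. Put
\[
  m=N^{-d}\ \text{ on }\T,\qquad m=0\ \text{ on }\Z^d .
\]
In every dimension $d\ge1$,
\begin{equation}\label{e:heat}
  |p_t(x,z)-m|\le Ct^{-d/2},\qquad t>0 .
\end{equation}
Indeed, on $\T$ the Fourier expansion bounds the left-hand side by
$N^{-d}\sum_{k\in\Z^d\setminus\{0\}}e^{-ct|k|^2/N^2}$, and we compare this
sum with an integral. Letting $N\to\infty$ gives the bound on $\Z^d$.

The Green function $g(x,z)=\int_0^\infty p_t(x,z)\dd t$ of $\Z^d$ satisfies
$g(x,z)=a_d|x-z|^{2-d}+O(|x-z|^{-d})$ for a constant $a_d$, see
\cite[Theorem~4.3.1]{LL10}. In particular it vanishes at infinity, and
\begin{equation}\label{e:grad}
  |g(z,x)-g(z,x')|\le C(1+|z-x|)^{1-d}\qquad\text{if }|x-x'|=1 .
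\end{equation}
For a finite $\Lambda\subset\Z^d$, let
$e_\Lambda(x)=P_x[\tilde H_\Lambda=\infty]$, $x\in\Lambda$, be its equilibrium
measure. It is carried by $\partial\Lambda$, and its total mass is
$\capa(\Lambda)$. Let $\bar e_\Lambda=e_\Lambda/\capa(\Lambda)$. Decomposing
the walk from $z$ at its last visit to $\Lambda$ gives
\begin{equation}\label{e:last}
  \sum_xe_\Lambda(x)g(x,z)=1,\qquad z\in\Lambda .
\end{equation}

We use two facts about random interlacements. The first is their local
description \cite[Proposition~1.3]{Szn10}. Let $X^{(i)}$, $i\ge1$, be
independent walks on $\Z^d$ with initial law $\bar e_\Lambda$, and let
$(J_s)_{s\ge0}$ be an independent Poisson process of rate $\capa(\Lambda)$.
Then
\begin{equation}\label{e:ri}
  (\V^s\cap\Lambda)_{s\ge0}\overset{\mathrm{law}}=
  \Big(\Lambda\setminus\bigcup_{i\le J_s}\operatorname{Range}X^{(i)}\Big)_{s\ge0}.
\end{equation}
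The second is that $\eta$ is continuous on $[0,u_\star(d))$, see
\cite[Corollary~1.2]{Tei09}. As in \cite{CT16}, it is needed only to identify
the limit in Theorem~\ref{t:phase}.

\section{Coupling the vacant sets}\label{s:coupling}

Fix an integer $r$ with $1\le r\le N/4$ and set
\[
  K=[2r,N-2r]^d,\qquad\Lambda=[0,N]^d,\qquad D=\partial\Lambda .
\]
On the torus, $D$ denotes the projection of $\partial\Lambda$, that is, the set
of sites with a vanishing coordinate.

\begin{theorem}\label{t:main}
  For all $u>0$ and $\varepsilon\in(0,1)$ there is a coupling $\Q$ of the walk
  on $\T$ with random interlacements such that
  \[
    \Q\big[\V^{u(1+\varepsilon)}\cap K\subset\V_N^u\cap K\subset
    \V^{u(1-\varepsilon)}\cap K\big]\ge1-CN^{d-1}\exp\{-c\varepsilon^2ur^{d-2}\}.
  \]
\end{theorem}

The rest of this section constructs the coupling. For $y\in\partial K$ define,
on either graph,
\[
  q_y=P_y[H_D<\tilde H_K]>0,\qquad
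  \nu_y(x)=P_y[X_{H_D}=x\mid H_D<\tilde H_K].
\]
Up to time $H_D$, the walk from $y$ on $\T$ is the projection of the walk from
$y$ on $\Z^d$. Hence $q_y$ is the same on both graphs, and the probability
measure $\nu_y$ on $\T$ is the projection of the one on $\Z^d$. Reversing
paths, we get on both graphs
\begin{equation}\label{e:reverse}
  P_x[H_K<\tilde H_D,\ X_{H_K}=y]=q_y\nu_y(x),\qquad x\in D,\ y\in\partial K .
\end{equation}

Let $\Pi_y$, $y\in\partial K$, be independent Poisson processes on
$(0,\infty)$ with intensities $q_y$. We call their points \emph{labels}. To
each label of $\Pi_y$ we attach an independent \emph{excursion}, distributed
as the sequence of sites visited under $P_y$ up to time $H_D$. On the torus we
use its projection, which has the same trace on $K$.

The following rule moves a walker, on either graph, from $x\in D$ to its next
visit to $D$. The walker keeps one pointer in each $\Pi_y$, initially at $0$.
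While it waits at $x$, the pointer in $\Pi_y$ advances at speed $\nu_y(x)$, for
all $y$ simultaneously. A fresh exponential clock of rate
$P_x[\tilde H_D\le H_K]$ runs as well. The wait ends as soon as one of two
things happens.
\begin{enumerate}
  \item The pointer in some $\Pi_y$ reaches a new label. We say that the
  attached excursion is \emph{launched}. The walker follows a fresh path to
  $y$, sampled from $P_x[\,\cdot\mid H_K<\tilde H_D,\ X_{H_K}=y]$ up to time
  $H_K$, and then follows the excursion.
  \item The clock rings. The walker follows a fresh path sampled from
  $P_x[\,\cdot\mid\tilde H_D\le H_K]$ up to time $\tilde H_D$. This path avoids
  $K$. On $\Z^d$ it may be infinite.
\end{enumerate}
Outside $D$ the holding times are fresh standard exponential variables, and
the pointers do not move.

\begin{lemma}\label{l:rule}
  On either graph, iterating the rule produces a continuous-time simple random
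  walk. After each application, the parts of the marked processes $\Pi_y$
  beyond the pointers, shifted to the origin, have the original joint law and
  are independent of everything used so far.
\end{lemma}

\begin{proof}
  The second claim holds at the start. Suppose it holds when the walker arrives
  at $x\in D$. Then the pointer in $\Pi_y$ needs an exponential time of rate
  $q_y\nu_y(x)$ to reach a new label, and these times are independent. By
  \eqref{e:reverse}, the rate of each alternative is the $P_x$-probability of
  the event on which its path is conditioned. These events form a partition, so
  the rates sum to one. The wait is therefore standard exponential and
  independent of the alternative chosen, and each alternative has its correct
  probability. By the strong Markov property at $H_K$, the piece produced has
  the law of the walk under $P_x$ up to time $\tilde H_D$. The lack of memory
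  of Poisson processes restores the second claim, and we conclude by induction.
\end{proof}

We use the \emph{same} processes $\Pi_y$ twice, with two separate sets of
pointers. All other randomness is independent.

On $\T$, start a walk $X$ from the uniform distribution, run it freely until
it enters $D$, and apply the rule from then on. At time $sN^d$ its pointer in
$\Pi_y$ is at
\[
  A_y(s)=\int_0^{sN^d}\nu_y(X_t)\dd t .
\]

On $\Z^d$, start $X^{(1)}$ from $\bar e_\Lambda$, which is carried by $D$. By
transience the rule is applied finitely many times. Leave the pointers where
they are, construct $X^{(2)}$ in the same way, and so on. By
Lemma~\ref{l:rule} these walks are independent. With an independent Poisson
process $J$ they realize \eqref{e:ri}. After the first $J_s$ walks, the pointer
in $\Pi_y$ is at
\[
  A'_y(s)=\sum_{i\le J_s}\int_0^\infty\nu_y(X^{(i)}_t)\dd t .
\]

Two properties are immediate from the construction.
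\begin{itemize}
  \item[(a)] The walks $X^{(i)}$, and the walk $X$ after time $H_D$, visit $K$
  only along the excursions they launch. A launched excursion is completed at
  the next visit to $D$.
  \item[(b)] The excursion with label $\ell\in\Pi_y$ is launched by $X$ up to
  time $sN^d$ if and only if $\ell\le A_y(s)$. It is launched by one of
  $X^{(1)},\dots,X^{(J_s)}$ if and only if $\ell\le A'_y(s)$.
\end{itemize}
Our task is thus to show that $A_y(s)$ and $A'_y(s)$ are both close to $s$.

\section{Technical estimates}\label{s:estimates}

The two lemmas below hold on both graphs, for every $y\in\partial K$.

\begin{lemma}\label{l:nu}
  $\max_x\nu_y(x)\le Cr^{1-d}$.
\end{lemma}

\begin{proof}
  A site of the torus has at most $2^d$ preimages in $\Lambda$, so it suffices
  to work on $\Z^d$. Let $\tau$ be the exit time of the open box $(r,N-r)^d$
  and let $p=P_y[\tau<\tilde H_K]$. Some coordinate of $X_\tau$ equals $r$ or
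  $N-r$, say $r$. With probability $1/2$ it then reaches $0$ before $2r$, which
  forces the walk to enter $D$ before $K$. Hence $q_y\ge p/2$. The strong Markov
  property at $\tau$ also gives
  \[
    q_y\nu_y(x)\le p\max_{z\in[r,N-r]^d}P_z[X_{H_D}=x],\qquad x\in D .
  \]
  By symmetry we may assume $x_1=0$. If $X_{H_D}=x$, then $x$ is the first site
  with vanishing first coordinate that the walk visits. Let
  $\mathbf e=(1,0,\dots,0)$. By the reflection principle, the walk from $z$
  makes on average $g(z,x+\mathbf e)-g(z,x-\mathbf e)$ visits to $x+\mathbf e$
  before its first coordinate vanishes. Since $|z-x|\ge r$, \eqref{e:grad}
  yields
  \[
    P_z[X_{H_D}=x]\le\frac1{2d}\big(g(z,x+\mathbf e)-g(z,x-\mathbf e)\big)
    \le Cr^{1-d}.\qedhere
  \]
\end{proof}

\begin{lemma}\label{l:potential}
  The function $\varphi_y(x)=\int_0^\infty(E_x[\nu_y(X_t)]-m)\dd t$ satisfies
  \[
    L\varphi_y=m-\nu_y\qquad\text{and}\qquad\max_x|\varphi_y(x)|\le Cr^{2-d}.
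  \]
\end{lemma}

\begin{proof}
  As $\nu_y$ has mass one, \eqref{e:heat} bounds the absolute value of the
  integrand by $Ct^{-d/2}$. So the times $t\ge r^2$ contribute at most
  $Cr^{2-d}$.

  The set $D$ is covered by $2d$ hyperplanes on which one coordinate is
  constant, and each coordinate is a one-dimensional walk with jump rate $1/d$.
  For $t\le r^2$, \eqref{e:heat} in dimension one thus gives
  $P_x[X_t\in D]\le C(N^{-1}+t^{-1/2})\le Ct^{-1/2}$. By Lemma~\ref{l:nu}, these
  times contribute at most
  \[
    \int_0^{r^2}\big(Cr^{1-d}t^{-1/2}+m\big)\dd t\le Cr^{2-d}.
  \]
  Finally,
  $L\varphi_y(x)=\int_0^\infty\partial_tE_x[\nu_y(X_t)]\dd t=m-\nu_y(x)$.
\end{proof}

\section{Occupation times}\label{s:occupation}

\begin{proposition}\label{p:conc}
  Let $y\in\partial K$ and $0<h\le u$, and let $A$ be either $A_y$ or $A'_y$.
  Then
  \[
    \Q\big[|A(s)-s|\ge h\text{ for some }s\in[0,2u]\big]
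    \le4\exp\{-ch^2r^{d-2}/u\}.
  \]
\end{proposition}

\begin{proof}
  Let $b=Cr^{2-d}$ be the bound in Lemma~\ref{l:potential}. For
  $|\theta|\le1/(4b)$, the function $f=1+\theta\varphi_y$ takes values in
  $[\frac34,\frac54]$. On either graph, Dynkin's formula shows that
  \[
    M_t=f(X_t)\exp\Big\{-\int_0^t\frac{Lf}f(X_v)\dd v\Big\}
  \]
  is a positive martingale (see \cite[Chapter~4, Lemma~3.2]{EK86}). Moreover,
  \begin{equation}\label{e:Lf}
    -\frac{Lf}f=\frac{\theta(\nu_y-m)}{1+\theta\varphi_y}
    \ge\theta(\nu_y-m)-2\theta^2b\,(\nu_y+m).
  \end{equation}
  We claim that $Z_s=\exp\{\theta(A(s)-s)-2\theta^2b(A(s)+s)\}$ satisfies
  \begin{equation}\label{e:max}
    \Q\Big[\sup_{s\ge0}Z_s\ge\lambda\Big]\le2/\lambda,\qquad\lambda>0 .
  \end{equation}

  On the torus, \eqref{e:Lf} gives $Z_s\le\frac43M_{sN^d}$. Since
  $M_0\le\frac54$, \eqref{e:max} follows from the maximal inequality for
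  positive supermartingales.

  On $\Z^d$ we have $m=0$ and $\varphi_y=\sum_zg(\cdot,z)\nu_y(z)$, so
  $f(X_t)\to1$ by transience. Fatou's lemma and \eqref{e:Lf} give
  \[
    E_x\Big[\exp\Big\{(\theta-2\theta^2b)\int_0^\infty\nu_y(X_t)\dd t\Big\}\Big]
    \le1+\theta\varphi_y(x).
  \]
  By \eqref{e:last}, the $\bar e_\Lambda$-average of the right-hand side is
  $1+\theta/\capa(\Lambda)$. The process $A'_y$ is compound Poisson with rate
  $\capa(\Lambda)$, so $E[e^{(\theta-2\theta^2b)A'_y(s)}]\le e^{\theta s}$ and
  hence $E[Z_s]\le1$. As $\log Z$ has stationary independent increments, $Z$ is
  a supermartingale, and \eqref{e:max} follows again.

  Now take $\theta=\pm h/(32bu)$. Suppose that $|A(s)-s|\ge h$ for some
  $s\le2u$, and consider the $\theta$ that has the sign of $A(s)-s$. Using
  $A(s)+s\le|A(s)-s|+4u$ and $2|\theta|b\le\frac12$, we obtain
  \[
    \log Z_s\ge\frac{|\theta|h}2-8\theta^2bu=\frac{h^2}{128\,bu}.
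  \]
  Applying \eqref{e:max} for both signs finishes the proof.
\end{proof}

\section{Proofs of the main results}\label{s:proofs}

\begin{proof}[Proof of Theorem~\ref{t:main}]
  Set $h=\varepsilon u/7$. We may assume $hN^d\ge2$, since otherwise the bound
  is trivial for $C$ large.

  We first say which sets are compared. Let $Y_0,Y_1,\dots$ be the successive
  sites visited by $X$ from time $2hN^d$ on. This is a discrete-time walk with
  uniform starting point, and we define $\V^u_N$ from it. Its first
  $\lfloor uN^d\rfloor$ steps take a time that we denote by $\sigma N^d$. Then
  \[
    \mathcal R:=K\setminus\V^u_N=K\cap\{X_{sN^d}:2h\le s\le2h+\sigma\}.
  \]
  Let $\I(s,s']$ be the set of sites of $K$ visited by the walks $X^{(i)}$ with
  $J_s<i\le J_{s'}$, and put
  \[
    \I^-=\I(4h,u-3h],\qquad\I^+=\I(0,u+7h].
  \]
  These two intervals are nested and have lengths $u(1\mp\varepsilon)$.
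  Exchanging the level intervals $(0,4h]$ and $(4h,u-3h]$ does not change the
  law of the Poisson process of walks. By \eqref{e:ri}, we may therefore realize
  random interlacements so that
  $K\setminus\V^{u(1\pm\varepsilon)}=\I^\pm$.

  Let $\mathcal G$ be the event that $|\sigma-u|\le h$ and
  \[
    |A_y(s)-s|<h,\quad|A'_y(s)-s|<h\qquad
    \text{for all }y\in\partial K,\ s\in[0,2u].
  \]
  The time $\sigma N^d$ is a sum of $\lfloor uN^d\rfloor$ independent standard
  exponential variables, so Chernoff's bound gives
  $\Q[|\sigma-u|>h]\le2e^{-c\varepsilon^2uN^d}$. Together with
  Proposition~\ref{p:conc} and $|\partial K|\le CN^{d-1}$, this yields
  \[
    \Q[\mathcal G^c]\le CN^{d-1}\exp\{-c\varepsilon^2ur^{d-2}\}.
  \]

  It remains to check that $\I^-\subset\mathcal R\subset\I^+$ on $\mathcal G$.
  We measure the time of $X$ in units of $N^d$. On $\mathcal G$ we have
  $A_y(s+2h)>A_y(s)$ for $s=0$ and for $s=u-h$. Hence $X$ visits $D$ during
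  $[0,2h]$ and during $[u-h,u+h]$.

  By (a) and the first of these visits, every site of $\mathcal R$ lies on an
  excursion launched by $X$ up to time $2h+\sigma\le u+3h$. By (b), its label
  $\ell\in\Pi_y$ satisfies
  \[
    \ell\le A_y(u+3h)<u+4h<A'_y(u+7h).
  \]
  Using (b) again, the site belongs to $\I^+$.

  Similarly, every site of $\I^-$ lies on an excursion whose label
  $\ell\in\Pi_y$ satisfies
  \[
    A_y(2h)<3h<A'_y(4h)<\ell\le A'_y(u-3h)<u-2h<A_y(u-h).
  \]
  So $X$ launches this excursion during $(2h,u-h]$. Because of the second visit
  to $D$, the excursion is completed by time $u+h\le2h+\sigma$. The site thus
  belongs to $\mathcal R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:weak}]
  Apply Theorem~\ref{t:main} with $r=\lfloor\delta N/4\rfloor$. Then
  $\mathcal B_N+(2r,\dots,2r)\subset K$, and both models are translation
  invariant.
\end{proof}

Theorem~4.1 of \cite{CT16} follows just as directly. It concerns a rounded box
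contained in $[2N^\gamma,N-2N^\gamma]^d$, where $1/(d-1)<\gamma<1$, and
sequences with $\varepsilon_N^2\ge c'N^{\delta+1-\gamma(d-1)}$ for some
$c',\delta>0$. It asserts that, for fixed $u>0$, the failure probability is
stretched exponentially small in $N$. Theorem~\ref{t:main} with
$r=\lfloor N^\gamma\rfloor$ bounds this probability by
$CN^{d-1}\exp\{-cc'uN^{\delta+1-\gamma}\}$ for large $N$.

\begin{proof}[Proof of Theorem~\ref{t:phase}]
  The set $\V^0_N$ misses a single uniform site, so $\eta_N(0)\to1=\eta(0)$.
  Now let $u>0$ and $r=\lfloor N/16\rfloor$. By translation invariance we may
  replace the origin by $o=(\lfloor N/2\rfloor,\dots,\lfloor N/2\rfloor)$. Let
  $\mathcal E_\rho$ be the event that a vacant path joins $o$ to a site at
  distance at least $\rho$ from $o$. For $\rho\le N/4$ and $N$ large, this is an
  increasing event of the vacant set restricted to $K$, and it is the same
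  event on both graphs. On the torus,
  \[
    \mathcal E_{N/4}\subset\{\diam\mathcal C_N(u)\ge N/4\}\subset\mathcal E_{N/8}.
  \]
  For $\V^s$, the probability of $\mathcal E_\rho$ decreases to $\eta(s)$ as
  $\rho\to\infty$. Theorem~\ref{t:main} therefore gives, for every
  $\varepsilon\in(0,1)$,
  \[
    \eta(u(1+\varepsilon))\le\liminf_{N\to\infty}\eta_N(u)
    \le\limsup_{N\to\infty}\eta_N(u)\le\eta(u(1-\varepsilon)).
  \]
  If $u>u_\star(d)$, the right-hand side vanishes for small $\varepsilon$. If
  $u<u_\star(d)$, both sides tend to $\eta(u)>0$ as $\varepsilon\to0$, by the
  continuity of $\eta$.
\end{proof}

\begin{thebibliography}{CGPV13}

\bibitem[Bel13]{Bel13} D.~Belius, \emph{Gumbel fluctuations for cover times in
the discrete torus}, Probab. Theory Related Fields \textbf{157} (2013),
635--689.

\bibitem[BS08]{BS08} I.~Benjamini and A.-S.~Sznitman, \emph{Giant component and
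vacant set for random walk on a discrete torus}, J. Eur. Math. Soc.
\textbf{10} (2008), 133--172.

\bibitem[\v CT16]{CT16} J.~\v Cern\'y and A.~Teixeira, \emph{Random walks on
torus and random interlacements: macroscopic coupling and phase transition},
Ann. Appl. Probab. \textbf{26} (2016), 2883--2914. Statements are quoted from
arXiv:1411.7795.

\bibitem[CGPV13]{CGPV13} F.~Comets, C.~Gallesco, S.~Popov and M.~Vachkovskaia,
\emph{On large deviations for the cover time of two-dimensional torus},
Electron. J. Probab. \textbf{18} (2013), no.~96.

\bibitem[EK86]{EK86} S.~N.~Ethier and T.~G.~Kurtz, \emph{Markov processes:
characterization and convergence}, Wiley, 1986.

\bibitem[LL10]{LL10} G.~F.~Lawler and V.~Limic, \emph{Random walk: a modern
introduction}, Cambridge University Press, 2010.

\bibitem[LSX24]{LSX24} X.~Li, J.~Shi and Q.~Xu, \emph{Large deviations of cover
time of tori in dimensions $d\ge3$}, arXiv:2411.16398.

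\bibitem[PT15]{PT15} S.~Popov and A.~Teixeira, \emph{Soft local times and
decoupling of random interlacements}, J. Eur. Math. Soc. \textbf{17} (2015),
2545--2593.

\bibitem[PRS23]{PRS23} A.~Pr\'evost, P.-F.~Rodriguez and P.~Sousi, \emph{Phase
transition for the late points of random walk}, arXiv:2309.03192.

\bibitem[SS09]{SS09} V.~Sidoravicius and A.-S.~Sznitman, \emph{Percolation for
the vacant set of random interlacements}, Comm. Pure Appl. Math. \textbf{62}
(2009), 831--858.

\bibitem[Sou24]{Sou} P.~Sousi, \emph{Random walks and branching random walks:
old and new perspectives}, lecture notes, CRM-PIMS Summer School in
Probability, 2024.

\bibitem[Szn10]{Szn10} A.-S.~Sznitman, \emph{Vacant set of random
interlacements and percolation}, Ann. of Math. (2) \textbf{171} (2010),
2039--2087.

\bibitem[Szn12]{Szn12} A.-S.~Sznitman, \emph{Random interlacements and the
Gaussian free field}, Ann. Probab. \textbf{40} (2012), 2400--2438.

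\bibitem[Tei09]{Tei09} A.~Teixeira, \emph{On the uniqueness of the infinite
cluster of the vacant set of random interlacements}, Ann. Appl. Probab.
\textbf{19} (2009), 454--466.

\bibitem[TW11]{TW11} A.~Teixeira and D.~Windisch, \emph{On the fragmentation of
a torus by random walk}, Comm. Pure Appl. Math. \textbf{64} (2011), 1599--1646.

\bibitem[Win08]{Win08} D.~Windisch, \emph{Random walk on a discrete torus and
random interlacements}, Electron. Commun. Probab. \textbf{13} (2008), 140--150.

\end{thebibliography}

\end{document}
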